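\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\Hr}{\mathfrak{H}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\ux}{\underline{x}}
\newcommand{\uz}{\underline{z}}
\newcommand{\Te}{\mathrm{Term}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short derivation of Euler from Newton]{A Short Derivation of the Incompressible Euler Equation from Newton's Second Law}
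\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incompressible Euler equation describes the monokinetic limit of $N$ Newtonian particles on $\T^d$, $d\geq2$, with Coulomb repulsion of strength $N^{-\theta}$. Rosenzweig, improving on Han-Kwan and Iacobelli, established this for $1-\frac2d<\theta<1$ through a quantitative bound on a modulated energy. We give a short proof of the same bound under the same hypotheses. Earlier proofs of the underlying commutator estimate either smear each charge at its own nearest-neighbor scale, or use Kato--Ponce inequalities and a smoother velocity field. We instead run the heat flow for the single time $N^{-2/d}$. Because the charges are positive, the resulting error is bounded pointwise by the smoothed density, which the energy controls by Plancherel's theorem. The only estimate quoted without proof is Schauder's, for the pressure.
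\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This article concerns the passage from classical mechanics to the \emph{incompressible Euler equation}
\begin{equation}\label{eq:Eul}
\p_tu+(u\cdot\nabla)u=-\nabla p,\qquad \dv u=0,
\end{equation}
on the torus $\T^d=\R^d/\Z^d$, $d\geq2$. The microscopic model is the Newtonian system
\begin{equation}\label{eq:New}
\dot x_i=v_i,\qquad \dot v_i=-\frac{1}{\vep^2N}\sum_{j:j\neq i}\nabla\g(x_i-x_j),\qquad 1\leq i\leq N.
\end{equation}
Here $\vep>0$ is the Debye length, and the Coulomb potential $\g$ is the mean-zero solution of $-\Delta\g=\delta_0-1$. Conservation of energy prevents collisions, so solutions with distinct initial positions are global and smooth. When $\vep^2N=N^\theta$ with $\theta<1$, the coupling is stronger than in the mean-field scaling, and the limit $N\to\infty$ is called \emph{supercritical}.

Brenier \cite{Bre00} used a modulated energy to obtain \eqref{eq:Eul} from the Vlasov--Poisson equation as $\vep\to0$. For fixed $\vep$ and monokinetic data, Duerinckx and Serfaty \cite[Appendix]{Ser20} justified the limit $N\to\infty$ in \eqref{eq:New}. Han-Kwan and Iacobelli \cite{HkI21} took the two limits together and derived \eqref{eq:Eul} for $1-\frac{2}{d(d+1)}<\theta<1$. Rosenzweig \cite{Ros23} then reached $1-\frac2d<\theta<1$, using a sharp commutator estimate that goes back to Lebl\'e and Serfaty \cite{LS18} and Serfaty \cite{Ser23}. Rosenzweig and Serfaty \cite{RSlake} later treated confined systems with Riesz interactions and addressed the optimality of the scaling. The survey \cite{Ros25} gives an account of these developments.

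\subsection{Statement of main results}
We normalize $p$ to have zero mean and put $\U\coloneqq\p_\alpha u^\beta\p_\beta u^\alpha=-\Delta p$. For positions $\ux_N=(x_i)_{i=1}^N$ with empirical measure $\mu_N\coloneqq\frac1N\sum_i\delta_{x_i}$, and a bounded density $\mu$, let
\[
\Fr_N(\ux_N,\mu)\coloneqq\iint_{x\neq y}\g(x-y)\,d(\mu_N-\mu)(x)\,d(\mu_N-\mu)(y).
\]
With $\uz_N=(x_i,v_i)_{i=1}^N$, the \emph{modulated energy} of \cite{HkI21} is
\[
\Hr_{N,\vep}(\uz_N,u)\coloneqq\frac1{2N}\sum_{i=1}^N|v_i-u(x_i)|^2+\frac{1}{2\vep^2}\Fr_N(\ux_N,1+\vep^2\U).
\]
Errors will be measured by
\[
a_N\coloneqq\frac{1+(\ln N)1_{d=2}}{N^{2/d}}\in(0,1].
\]
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{Ros23}.

\begin{thm}\label{thm:main}
Let $d\geq2$ and $0<s<1$. Suppose that $u\in L^\infty([0,T];C^{1,s}(\T^d))$ solves \eqref{eq:Eul}, and that $\uz_N$ solves \eqref{eq:New} with distinct initial positions, for some $N\geq1$ and $\vep>0$. Then, for $0\leq t\leq T$,
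\begin{equation}\label{eq:main}
\begin{split}
|\Hr_{N,\vep}(\uz_N(t),u(t))|
&\leq\bigg(|\Hr_{N,\vep}(\uz_N(0),u(0))|+C\vep^2\int_0^t\|u\|_{C^{1,s}}^6\,dt'\\
&\qquad+\frac{Ca_N}{\vep^2}\int_0^t\big(1+\|\nabla u\|_{L^\infty}+\vep^2\|\nabla u\|_{L^\infty}^2\big)\,dt'\bigg)\\
&\qquad\times\exp\bigg(C\int_0^t\big(1+\|\nabla u\|_{L^\infty}\big)\,dt'\bigg),
\end{split}
\end{equation}
where $C$ depends only on $d$ and $s$.
\end{thm}

The derivation of the Euler equation \cite[Corollary 1.2]{Ros23} follows. For $\vep^2N=N^\theta$, its two conditions on $\vep$ amount to $1-\frac2d<\theta<1$.

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main}, fix $u$ and let $N\to\infty$ in such a way that $\vep\to0$, $a_N/\vep^2\to0$, and $\Hr_{N,\vep}(\uz_N(0),u(0))\to0$. Then $\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$ converges weak-* to $\delta(v-u(t,x))\,dx\,dv$, uniformly for $t\in[0,T]$.
\end{cor}

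\subsection{Comments on the proof}
We keep the Gronwall strategy of \cite{HkI21,Ros23}. Its one real difficulty is the \emph{commutator estimate}: the work of the electric force along $u$ must be bounded by $\|\nabla u\|_{L^\infty}$ times the potential energy, up to an error of order $a_N$. For a smooth charge density this is an integration by parts, known as the stress-energy identity \cite{Bre00,Due16,LS18,Ser20}. Point charges must first be regularized, and we know of two earlier ways to do so with the sharp error.

The first \cite{LS18,Ser23,Ros23,RS26} smears each charge over a sphere whose radius is tied to the distance to its nearest neighbor. One must then control the energy with unequal radii, the sum of the self-energies, and the field on each sphere. In \cite{Ros23} the last of these comes from a local elliptic estimate. The recent extensions to other kernels in \cite{JQWZ26,LR26} also use nearest-neighbor radii.

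The second, due to Hess-Childs, Rosenzweig, and Serfaty \cite{HCRS25}, writes the kernel as an integral over scales of Bessel potentials, cuts off the small scales, and proves a Kato--Ponce type inequality at each remaining scale. It requires $|\nabla|^{b/2}u\in L^{2d/(b-2)}$ for some $b\in(d,d+2)$. The hypothesis $u\in C^{1,s}$ does not always provide this, for instance when $d\geq4$.

We smooth all the charges with the same heat kernel $G_\tau$, $\tau=N^{-2/d}$, and we smooth their current along with them:
\[
\rho_\tau=G_\tau*\mu_N,\qquad J=G_\tau*(u\mu_N).
\]
The stress-energy identity would apply directly if $J$ were equal to $u\rho_\tau$. The main observation is that, since $\mu_N\geq0$,
\begin{equation}\label{eq:key}
|J-u\rho_\tau|\leq C_d\|\nabla u\|_{L^\infty}\sqrt\tau\,\rho_{2\tau}\qquad\text{pointwise}.
\end{equation}
The density $\rho_{2\tau}=G_\tau*\rho_\tau$ has been smoothed once more, and $\sqrt\tau\,G_\tau*$ maps $H^{-1}$ to $L^2$ uniformly for $\tau\leq1$. The energy therefore controls the right-hand side of \eqref{eq:key} in $L^2$, however the particles cluster. No nearest-neighbor radii, local field estimates, or fractional Leibniz rules are needed. It is noted in \cite{HCRS25} that the single-scale commutator inequality fails for Gaussians. We never use that inequality, since we treat all scales above $\sqrt\tau$ together.

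A smaller economy comes from regarding the corrector $\vep^2\U$ as an external potential $\vep^2p$. We then estimate the force on the particles directly, and no singular particle--background integrals appear.

Several ingredients are borrowed. Bounding a Green energy from below by heat regularization, as in Proposition \ref{prop:ME}, is an idea of Elkies (see \cite[Chapter VI]{Lang88}), and it is used in \cite{GZ19,Ste21}. Splitting the kernel at one scale, and absorbing the short-range commutator into the short-range energy, is done in \cite{BJW19} and, with the sharp error, in \cite{HCRS25}. The latter is the closest precedent for our argument. The difference $J-u\rho_\tau$ is a mollifier commutator in the tradition of Friedrichs and of DiPerna and Lions \cite{DL89}. Heat mollification also underlies a recent multiscale metric of Nguyen and Serfaty for first-order dynamics, which we know through its description in \cite[Section 1.3]{JQWZ26}.

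What we have not found elsewhere is the use of \eqref{eq:key} to obtain the sharp commutator estimate. We prove that estimate only in the form required by Theorem \ref{thm:main}. The results of \cite{RS26,HCRS25} cover Riesz kernels as well, and those of \cite{RS26} include localized and higher-order versions.

\subsection{Organization of article}
Section \ref{sec:pre} collects standard facts about the pressure and the heat kernel. Section \ref{sec:ME} proves three inequalities for a fixed configuration, the last being the commutator estimate. Section \ref{sec:MR} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The constant implied by $\lesssim$ depends only on $d$, and that implied by $\lesssim_s$ only on $d$ and $s$. For $x\in\T^d$, $|x|$ is the distance from $x$ to $0$. Integrals without a domain are over $\T^d$, repeated Greek indices are summed, and matrices carry the Frobenius norm.

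\subsection{H\"older spaces}
For $0<s<1$, the space $C^{0,s}(\T^d)$ is an algebra, and the Schauder estimate for the Laplacian \cite[Chapter 4]{GT01} gives
\begin{equation}\label{eq:Sch}
\|\g*f\|_{C^{2,s}}\lesssim_s\|f\|_{C^{0,s}}.
\end{equation}
We use it only in the next lemma. As usual, $u$ is identified with its representative that is continuous in time.

\begin{lemma}\label{lem:p}
If $u\in L^\infty([0,T];C^{1,s})$ solves \eqref{eq:Eul}, then $u$, $p$, and $\nabla p$ are $C^1$ in $(t,x)$, and at each time
\[
\|\nabla^2p\|_{L^\infty}\lesssim_s\|u\|_{C^{1,s}}^2,\qquad
\|\nabla\p_tp\|_{L^\infty}\lesssim_s\|u\|_{C^{1,s}}^3.
\]
\end{lemma}

\begin{proof}
The divergence of \eqref{eq:Eul} reads $-\Delta p=\p_\alpha\p_\beta(u^\alpha u^\beta)=\U$. Hence $p=\g*\U$, and \eqref{eq:Sch} and \eqref{eq:Eul} give
\[
\|p\|_{C^{2,s}}+\|\p_tu\|_{C^{0,s}}\lesssim_s\|u\|_{C^{1,s}}^2.
\]
Since $\dv\p_tu=0$, we have in the sense of distributions
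\[
-\Delta\p_tp=2\p_\alpha\p_\beta(u^\alpha\p_tu^\beta)=2\dv\big((\p_tu\cdot\nabla)u\big).
\]
Thus $\p_tp=2\dv\g*((\p_tu\cdot\nabla)u)$, and \eqref{eq:Sch} gives $\|\p_tp\|_{C^{1,s}}\lesssim_s\|u\|_{C^{1,s}}^3$.

Finally, $t\mapsto u(t)$ is Lipschitz in $C^{0,s}$ and bounded in $C^{1,s}$, so it is continuous in $C^{1,s/2}$. The same formulas, with exponent $s/2$, show that $p$, $\p_tu$, and $\p_tp$ are continuous in time with values in $C^{2,s/2}$, $C^{0,s/2}$, and $C^{1,s/2}$, respectively.
\end{proof}

\subsection{The Coulomb potential}
For $\tau>0$, the heat kernel of $\T^d$ is the even probability density
\[
G_\tau(x)=\sum_{n\in\Z^d}(4\pi\tau)^{-d/2}e^{-|x+n|^2/(4\tau)}=\sum_{k\in\Z^d}e^{-4\pi^2\tau|k|^2}e^{2\pi ik\cdot x},
\]
where $|x+n|$ denotes the Euclidean length of the lift $x+n$. It satisfies $G_\tau*G_\tau=G_{2\tau}$. Comparing Fourier coefficients, we find the splitting
\begin{equation}\label{eq:split}
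\g=\g_\tau+\f_\tau-\tau,\qquad
\g_\tau\coloneqq G_\tau*\g=\int_\tau^\infty(G_\sigma-1)\,d\sigma,\qquad
\f_\tau\coloneqq\int_0^\tau G_\sigma\,d\sigma\geq0.
\end{equation}
Both parts are even, $\g_\tau$ is smooth, and $\f_\tau$ may be differentiated under the integral away from $0$.

\begin{lemma}\label{lem:heat}
For $\tau>0$, $\psi\in C^1(\T^d)$, and $f\in C^2(\T^d)$,
\begin{gather}
|x|G_\tau(x)\lesssim\sqrt\tau\,G_{2\tau}(x),\qquad |x||\nabla\f_\tau(x)|\lesssim\f_{2\tau}(x)\quad(x\neq0),\label{eq:gauss}\\
\|G_\tau*\psi-\psi\|_{L^\infty}\lesssim\sqrt\tau\,\|\nabla\psi\|_{L^\infty},\qquad
\|G_\tau*f-f\|_{L^\infty}\leq\tau\|\Delta f\|_{L^\infty},\label{eq:approx}\\
\sqrt\tau\,\|G_\tau*\Delta f\|_{L^2}\leq\|\nabla f\|_{L^2},\label{eq:smooth}\\
\g_\tau(0)\lesssim\tau^{1-d/2}+|\ln\tau|1_{d=2}.\label{eq:self}
\end{gather}
\end{lemma}

\begin{proof}
Apply $(r+r^2)e^{-r^2/4}\lesssim e^{-r^2/8}$, with $r=|x+n|/\sqrt\tau\geq|x|/\sqrt\tau$, to each term of the Gaussian series. This gives
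\[
\tau^{-1/2}|x|G_\tau(x)+|x||\nabla G_\tau(x)|\lesssim G_{2\tau}(x),
\]
and \eqref{eq:gauss} follows, its second part by integration in $\tau$. The first part of \eqref{eq:approx} follows from $\int|x|G_\tau\lesssim\sqrt\tau$, and the second from $G_\tau*f-f=\int_0^\tau G_\sigma*\Delta f\,d\sigma$. Plancherel's theorem and $re^{-r^2}\leq1$ give \eqref{eq:smooth}. For \eqref{eq:self}, integrate the bound $G_\sigma(0)-1\leq e^{-\sigma}\sum_{k\neq0}e^{-\sigma|k|^2}\lesssim e^{-\sigma}\sigma^{-d/2}$ over $\sigma>\tau$.
\end{proof}

\section{The modulated energy}\label{sec:ME}

Throughout this section we fix distinct points $x_1,\dots,x_N$ and a mean-zero function $\phi\in C^2(\T^d)$, which will later be $\vep^2p$. The background density is $\mu\coloneqq1-\Delta\phi$, and it may change sign. Since $\g*\mu=\phi$,
\begin{equation}\label{eq:F}
\Fr_N\coloneqq\Fr_N(\ux_N,\mu)=\frac1{N^2}\sum_{i\neq j}\g(x_i-x_j)-2\int\phi\,d\mu_N+\|\nabla\phi\|_{L^2}^2.
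\end{equation}

\subsection{Smearing and truncation}
Define the smeared density, its potential relative to the background, and the short-range energy by
\[
\rho_\tau\coloneqq G_\tau*\mu_N,\qquad h_\tau\coloneqq\g*\rho_\tau-\phi,\qquad
S_\tau\coloneqq\frac1{N^2}\sum_{i\neq j}\f_\tau(x_i-x_j)\geq0.
\]
Then $h_\tau\in C^2$ and
\begin{equation}\label{eq:Poisson}
\rho_\tau=\mu-\Delta h_\tau=1-\Delta\phi-\Delta h_\tau.
\end{equation}
All our errors will be bounded in terms of the positive quantity
\[
D_\tau\coloneqq\|\nabla h_\tau\|_{L^2}^2+S_{4\tau}+\tau.
\]

\begin{prop}\label{prop:ME}
If $\tau=N^{-2/d}$, then $D_\tau\leq2\Fr_N+C_d\,a_N(1+\|\Delta\phi\|_{L^\infty})$.
\end{prop}

\begin{proof}
For any $\sigma>0$, expanding the square gives
\[
\|\nabla h_\sigma\|_{L^2}^2=\frac1{N^2}\sum_{i,j}\g_{2\sigma}(x_i-x_j)-2\int G_\sigma*\phi\,d\mu_N+\|\nabla\phi\|_{L^2}^2.
\]
Subtracting \eqref{eq:F} and using \eqref{eq:split}, we obtain the identity
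\[
\|\nabla h_\sigma\|_{L^2}^2+S_{2\sigma}=\Fr_N+\frac{\g_{2\sigma}(0)}{N}+2\sigma\Big(1-\frac1N\Big)+2\int(\phi-G_\sigma*\phi)\,d\mu_N.
\]
For $\sigma\in\{\tau,2\tau\}$, the last three terms are $\lesssim a_N(1+\|\Delta\phi\|_{L^\infty})$ by \eqref{eq:self} and \eqref{eq:approx}. Both terms on the left are nonnegative. So the choice $\sigma=\tau$ bounds $\|\nabla h_\tau\|_{L^2}^2$, and the choice $\sigma=2\tau$ bounds $S_{4\tau}$. Add these two bounds and use $\tau\leq a_N$.
\end{proof}

\subsection{Control of Sobolev norms}
The quantity $D_\tau$ controls $\mu_N-\mu$ against test functions with one bounded derivative.

\begin{prop}\label{prop:Sob}
For $\tau>0$ and $\psi\in C^1(\T^d)$,
\[
\Big|\int\psi\,d(\mu_N-\mu)\Big|\lesssim\|\nabla\psi\|_{L^\infty}D_\tau^{1/2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:Poisson}, the integral equals $\int(\psi-G_\tau*\psi)\,d\mu_N+\int\nabla\psi\cdot\nabla h_\tau$. Apply \eqref{eq:approx} to the first term and Cauchy--Schwarz to the second.
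\end{proof}

\subsection{Commutator estimate}
The gradient of the potential felt by the $i$-th particle, background included, is
\begin{equation}\label{eq:E}
E_i\coloneqq\frac1N\sum_{j:j\neq i}\nabla\g(x_i-x_j)-\nabla\phi(x_i).
\end{equation}

\begin{prop}\label{prop:com}
For $0<\tau\leq1$ and every divergence-free $u\in C^1(\T^d;\R^d)$,
\[
\Big|\frac1N\sum_{i=1}^Nu(x_i)\cdot E_i\Big|\lesssim\|\nabla u\|_{L^\infty}D_\tau+\|u\|_{C^1}\|\nabla^2\phi\|_{L^\infty}D_\tau^{1/2}.
\]
\end{prop}

\begin{proof}
Write $L=\|\nabla u\|_{L^\infty}$ and $h=h_\tau$. Insert $\nabla\g=\nabla\f_{2\tau}+\nabla\g_{2\tau}$ in \eqref{eq:E}. Since $\nabla\g_{2\tau}(0)=0$, the index $j=i$ may be restored in the smooth part, and $\g_{2\tau}*\mu_N=G_\tau*(h+\phi)$. Therefore
\[
E_i=\frac1N\sum_{j:j\neq i}\nabla\f_{2\tau}(x_i-x_j)+(G_\tau*\nabla\phi-\nabla\phi)(x_i)+(G_\tau*\nabla h)(x_i).
\]
Let $\Te_1,\Te_2,\Te_3$ be the contributions of these three pieces to $\frac1N\sum_iu(x_i)\cdot E_i$.

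As $\nabla\f_{2\tau}$ is odd, we may symmetrize the first term and apply \eqref{eq:gauss}:
\[
|\Te_1|=\Big|\frac1{2N^2}\sum_{i\neq j}\big(u(x_i)-u(x_j)\big)\cdot\nabla\f_{2\tau}(x_i-x_j)\Big|\lesssim LS_{4\tau}\leq LD_\tau.
\]
For the second, \eqref{eq:approx} and $\tau\leq D_\tau$ give $|\Te_2|\lesssim\|u\|_{L^\infty}\|\nabla^2\phi\|_{L^\infty}D_\tau^{1/2}$.

For the third, put $J(x)\coloneqq\frac1N\sum_iu(x_i)G_\tau(x-x_i)$, so that
\[
\Te_3=\int J\cdot\nabla h=\int\rho_\tau\,u\cdot\nabla h+\int(J-u\rho_\tau)\cdot\nabla h.
\]
In the first integral on the right, substitute \eqref{eq:Poisson} and integrate by parts. Incompressibility gives $\int u\cdot\nabla h=\int u\cdot\nabla|\nabla h|^2=0$, and what remains is
\[
\Big|\int\rho_\tau\,u\cdot\nabla h\Big|
=\Big|\int\p_\beta u^\alpha\,\p_\alpha h\,\p_\beta h-\int\Delta\phi\;u\cdot\nabla h\Big|
\leq LD_\tau+\|u\|_{L^\infty}\|\Delta\phi\|_{L^\infty}D_\tau^{1/2}.
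\]
For the second integral, \eqref{eq:gauss} yields the pointwise bound \eqref{eq:key}:
\[
|J-u\rho_\tau|(x)\leq\frac LN\sum_i|x-x_i|\,G_\tau(x-x_i)\lesssim L\sqrt\tau\,\rho_{2\tau}(x).
\]
By \eqref{eq:Poisson}, $\rho_{2\tau}=G_\tau*(1-\Delta\phi-\Delta h)$. Hence \eqref{eq:smooth} and $\tau\leq1$ give
\[
\sqrt\tau\,\|\rho_{2\tau}\|_{L^2}\leq\sqrt\tau+\|\Delta\phi\|_{L^\infty}+\|\nabla h\|_{L^2}\leq2D_\tau^{1/2}+\|\Delta\phi\|_{L^\infty}.
\]
By Cauchy--Schwarz,
\[
\Big|\int(J-u\rho_\tau)\cdot\nabla h\Big|\lesssim LD_\tau+L\|\Delta\phi\|_{L^\infty}D_\tau^{1/2}.
\]
Adding these bounds proves the proposition.
\end{proof}

\section{Proof of main results}\label{sec:MR}

We apply Section \ref{sec:ME} at each time with $\phi=\vep^2p$ and $\tau=N^{-2/d}$, so that $\mu=1+\vep^2\U$. Abbreviate
\[
w_i\coloneqq v_i-u(t,x_i),\qquad K\coloneqq\frac1{2N}\sum_i|w_i|^2,\qquad L\coloneqq\|\nabla u\|_{L^\infty},\qquad M\coloneqq\|u\|_{C^{1,s}},
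\]
and $\Hr\coloneqq\Hr_{N,\vep}(\uz_N,u)=K+\Fr_N/(2\vep^2)$. Since $\|\Delta\phi\|_{L^\infty}=\vep^2\|\U\|_{L^\infty}\leq\vep^2L^2$, Proposition \ref{prop:ME} gives
\begin{equation}\label{eq:coer}
K+\frac{D_\tau}{4\vep^2}\leq\Hr+C_d\,a_N(\vep^{-2}+L^2).
\end{equation}

\subsection{Modulated energy estimate}
The next lemma is a rearrangement of the identity of Han-Kwan and Iacobelli \cite[Section 2]{HkI21}.

\begin{lemma}\label{lem:dH}
The function $\Hr$ is $C^1$ on $[0,T]$, and
\begin{equation}\label{eq:dH}
\frac{d\Hr}{dt}=-\frac1N\sum_iw_i\cdot(w_i\cdot\nabla)u(x_i)+\frac1{\vep^2N}\sum_iu(x_i)\cdot E_i-\int\p_tp\,d(\mu_N-\mu).
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:p} and the absence of collisions justify the differentiations below. By \eqref{eq:Eul}, \eqref{eq:New}, and \eqref{eq:E},
\[
\dot w_i=\dot v_i+\nabla p(x_i)-(w_i\cdot\nabla)u(x_i)=-\vep^{-2}E_i-(w_i\cdot\nabla)u(x_i).
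\]
Next, $\int\nabla\phi\cdot\nabla\p_t\phi=\int\p_t\phi\,d\mu$, because $\p_t\phi$ has zero mean. Differentiating \eqref{eq:F} therefore gives
\[
\frac1{2\vep^2}\frac{d\Fr_N}{dt}=\frac1{\vep^2N}\sum_iv_i\cdot E_i-\int\p_tp\,d(\mu_N-\mu).
\]
Add $\dot K=\frac1N\sum_iw_i\cdot\dot w_i$ and use $v_i-w_i=u(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first term of \eqref{eq:dH} is at most $2LK$ in absolute value. Estimate the second by Proposition \ref{prop:com} and the third by Proposition \ref{prop:Sob}. With the pressure bounds of Lemma \ref{lem:p}, followed by Young's inequality, this yields
\[
\Big|\frac{d\Hr}{dt}\Big|\lesssim_sLK+\frac{LD_\tau}{\vep^2}+M^3D_\tau^{1/2}
\lesssim(1+L)\Big(K+\frac{D_\tau}{4\vep^2}\Big)+\vep^2M^6.
\]
Now insert \eqref{eq:coer}. The only resulting term that does not appear in \eqref{eq:main} is $a_NL^3$, and
\[
a_NL^3\leq\vep^2L^6+\vep^{-2}a_N^2\lesssim\vep^2M^6+\vep^{-2}a_N.
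\]
We conclude that
\[
\Big|\frac{d\Hr}{dt}\Big|\lesssim_s(1+L)|\Hr|+\vep^2M^6+\frac{a_N}{\vep^2}\big(1+L+\vep^2L^2\big).
\]
Integrating in time and applying Gronwall's lemma to $|\Hr|$ gives \eqref{eq:main}.
\end{proof}

\subsection{Convergence of the empirical measure}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We argue as in \cite[Section 4.2]{Ros23}. Theorem \ref{thm:main} gives $\Hr\to0$ uniformly on $[0,T]$, so $K\to0$ and $D_\tau\to0$ uniformly by \eqref{eq:coer}. All the measures involved are probability measures, so by density it is enough to test against $\varphi\in C_c^1(\T^d\times\R^d)$. Put $\psi(x)\coloneqq\varphi(x,u(t,x))$, for which $\|\nabla\psi\|_{L^\infty}\leq(1+L)\|\nabla\varphi\|_{L^\infty}$. Then
\[
\frac1N\sum_i\varphi(x_i,v_i)-\int\psi
=\frac1N\sum_i\big(\varphi(x_i,v_i)-\psi(x_i)\big)+\int\psi\,d(\mu_N-\mu)+\vep^2\int\psi\,\U.
\]
By Cauchy--Schwarz and Proposition \ref{prop:Sob}, the absolute value of the right-hand side is
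\[
\lesssim\|\varphi\|_{C^1}\big(K^{1/2}+(1+L)D_\tau^{1/2}+\vep^2L^2\big),
\]
which tends to zero uniformly on $[0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre00}
Y.~Brenier, \emph{Convergence of the Vlasov--Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations \textbf{25} (2000), 737--754.

\bibitem{BJW19}
D.~Bresch, P.-E.~Jabin, and Z.~Wang, \emph{Modulated free energy and mean field limit}, arXiv:1912.03152.

\bibitem{DL89}
R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{Due16}
M.~Duerinckx, \emph{Mean-field limits for some Riesz interaction gradient flows}, SIAM J. Math. Anal. \textbf{48} (2016), 2269--2300.

\bibitem{GZ19}
D.~Garc\'ia-Zelada, \emph{Concentration for Coulomb gases on compact manifolds}, arXiv:1809.04231.

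\bibitem{GT01}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{HkI21}
D.~Han-Kwan and M.~Iacobelli, \emph{From Newton's second law to Euler's equations of perfect fluids}, Proc. Amer. Math. Soc. \textbf{149} (2021), 3045--3061.

\bibitem{HCRS25}
E.~Hess-Childs, M.~Rosenzweig, and S.~Serfaty, \emph{A sharp commutator estimate for all Riesz modulated energies}, arXiv:2511.13461.

\bibitem{JQWZ26}
N.~Jiang, Z.~Qiao, J.~Wu, and J.~Zhang, \emph{Commutator estimates uniform in the screening parameter and mean-field limits for Yukawa interactions}, arXiv:2608.22038.

\bibitem{Lang88}
S.~Lang, \emph{Introduction to Arakelov Theory}, Springer, New York, 1988.

\bibitem{LS18}
T.~Lebl\'e and S.~Serfaty, \emph{Fluctuations of two dimensional Coulomb gases}, Geom. Funct. Anal. \textbf{28} (2018), 443--508.

\bibitem{LR26}
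D.~Lee and A.~Rose, \emph{First-order commutator estimates for K\"all\'en--Lehmann type kernels}, arXiv:2612.16556.

\bibitem{Ros23}
M.~Rosenzweig, \emph{On the rigorous derivation of the incompressible Euler equation from Newton's second law}, Lett. Math. Phys. \textbf{113} (2023). Numbering refers to the arXiv preprint of April 2021.

\bibitem{Ros25}
M.~Rosenzweig, \emph{Commutators, mean-field, and supercritical mean-field limits for Coulomb/Riesz gases}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2025), Expos\'e VII; arXiv:2603.02169.

\bibitem{RSlake}
M.~Rosenzweig and S.~Serfaty, \emph{The Lake equation as a supercritical mean-field limit}, arXiv:2408.14642.

\bibitem{RS26}
M.~Rosenzweig and S.~Serfaty, \emph{Sharp commutator estimates of all order for Coulomb and Riesz modulated energies}, Comm. Pure Appl. Math. \textbf{79} (2026), 207--292.

\bibitem{Ser20}
S.~Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix by M.~Duerinckx and S.~Serfaty, Duke Math. J. \textbf{169} (2020), 2887--2935.

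\bibitem{Ser23}
S.~Serfaty, \emph{Gaussian fluctuations and free energy expansion for Coulomb gases at any temperature}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023), 1074--1142.

\bibitem{Ste21}
S.~Steinerberger, \emph{A Wasserstein inequality and minimal Green energy on compact manifolds}, arXiv:1907.09023.

\end{thebibliography}

\end{document}
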